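\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GLC}{\mathbf{GLC}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\up}{{\uparrow}}

\title{Complexity of provability logics of relativized bounded arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
It is not known whether Solovay's completeness theorem for $\GL$ holds for bounded arithmetic. We prove that it can fail when proofs have access to an oracle. One true bounded axiom, added to $\mathsf S^1_2(\alpha)$ or $\mathsf S_2(\alpha)$, yields a provability principle outside $\GL$. Another true finite extension has a $\Pi^0_2$--complete propositional provability logic. For a third one we determine the logic exactly: it is a decidable proper extension of $\GL$. No complexity--theoretic assumptions are used.
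\end{abstract}

\section*{Introduction}

Solovay \cite{solovay} proved that the provability logic of Peano arithmetic is $\GL$. De~Jongh, Jumelet and Montagna \cite{djm} extended this to the sound, elementarily presented extensions of $\mathrm I\Delta_0+\Exp$. So the propositional laws of provability in these theories can be decided in polynomial space. The same bound holds for the interpretability logic \textbf{IL}, by Mikec, Pakhomov and Vukovi\'c \cite{mpv}, and for \textbf{ILW} and \textbf{ILP}, by Mikec \cite{mikec}. Nedeljkovic \cite{ned} has recently shown that the interpretability logic of all reasonable theories is decidable. Predicate provability logic, in contrast, is $\Pi^0_2$--complete \cite{vardanyan}.

For the bounded theories $\mathsf S^1_2$ and $\mathrm I\Delta_0+\Omega_1$ even the propositional provability logic is unknown (see \cite{bekvis}). It contains $\GL$, but it is not known to equal $\GL$, or to be decidable. The obstacle is that Solovay's argument needs provable $\Sigma_1$--completeness, which in these theories is tied to open problems of complexity theory \cite{verbrugge}. Berarducci and Verbrugge \cite{bv} proved that the provability logic of $\mathrm I\Delta_0+\Omega_1$ is valid on every finite tree that contains no copy of the tree
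\[
Y:\qquad 1\prec2\prec3\prec5,\qquad 2\prec4\prec6 .
\]

We study the problem relative to an oracle, in the spirit of Baker, Gill and Solovay \cite{bgs}. The language has a new predicate $\alpha$, and proofs may use its diagram. In the presence of $\Exp$ this makes no difference to Solovay's argument. Without $\Exp$ we obtain three results.
\begin{enumerate}
\item Relativized bounded arithmetic with one true bounded axiom proves all instances of
\[
\Ys(p):\qquad \Box(\Box\Box\bot\to\Box p\vee\Box\neg p)\ \to\ \Box\bigl(\Box(\Box\Box\bot\to\Box p)\vee\Box(\Box\Box\bot\to\Box\neg p)\bigr).
\]
This formula is refutable on every finite tree containing $Y$. So no argument that applies to true bounded theories with an oracle can add a single tree to the class of \cite{bv}.
\item There is a true finite extension whose provability logic is $\Pi^0_2$--complete, already for formulas in one variable. In particular, this logic is not recursively axiomatizable.
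\item There is a true finite extension whose provability logic is exactly $\GL$ together with a connectedness schema.
\end{enumerate}
We do not settle the problem without an oracle. For the ordinary provability predicate we get only the alternative in Corollary \ref{cor:plain}.

Provability from an oracle is used in a similar form in \cite{cfjl}. Our bounded axiom is modelled on the injection of inconsistencies into models of arithmetic \cite{kp}, and Lemma \ref{lem:finite} is a version of the finite second incompleteness theorem of Friedman and Pudl\'ak \cite{pudlak86}. The completeness proof combines Solovay's function with an idea of Pakhomov \cite{pakhomov}, who reads a node of a Kripke model off the size of a least inconsistency proof.

\section{Preliminaries}

The logic $\GL$ is the least normal modal logic containing $\Box(\Box p\to p)\to\Box p$. It is decidable and complete w.r.t.\ finite transitive irreflexive trees \cite{boolos}. We write $\Box^n$ for $n$ boxes and put
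\[
D_n=\Box^{n+1}\bot\wedge\neg\Box^n\bot,\qquad D=D_1 .
\]
Thus $D_n$ holds at the nodes of height $n$, where leaves have height $0$. A \textit{box disjunction} is a non--empty finite disjunction of formulas $\Box A$. For box disjunctions $\sigma_0,\sigma_1$ let
\[
\Cs(\sigma_0,\sigma_1):\qquad \Box\bigl(D\to(\sigma_0\leftrightarrow\neg\sigma_1)\bigr)\ \to\ \Box(D\to\sigma_0)\vee\Box(D\to\sigma_1).
\]
In $\GL$, the formula $\Cs(\Box p,\Box\neg p)$ is equivalent to
\[
\Cs_0(p):\qquad \Box(\Box^2\bot\to\Box p\vee\Box\neg p)\ \to\ \Box(\Box^2\bot\to\Box p)\vee\Box(\Box^2\bot\to\Box\neg p).
\]

Throughout, $\B$ is either of Buss's theories $\mathsf S^1_2$ and $\mathsf S_2$ \cite{buss}. The latter is a conservative extension of $\mathrm I\Delta_0+\Omega_1$. The theory $\B(\alpha)$ has a new unary predicate $\alpha$, which may occur in the induction axioms. A sentence is \textit{true} if it holds in $\mathbb N$ with $\alpha=\emptyset$. A \textit{bounded axiom} is the universal closure of a bounded formula.

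We write $|x|$ for the binary length of $x$. A number $y$ \textit{is a length} if $\exists u\,(y\le|u|)$. The lengths form an initial segment closed under addition and multiplication. The axiom $\Exp$ says that every number is a length, and it implies induction for all bounded formulas. Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. The relations $x=\tow(n)$ and $x\le\tow(n)$ are polynomial--time, and the second one does not assert that $\tow(n)$ exists.

We use binary numerals $\bar n$, an efficient coding of syntax, and a Hilbert calculus with $\leftrightarrow$ among its connectives. Formulas are identified with their codes. Let $T$ be a finite extension of $\B(\alpha)$. A \textit{$T$--derivation} $q$ is a derivation from the axioms of $T$ and a list of literals $\alpha(\bar n)$ and $\neg\alpha(\bar n)$. Let $q^+$ and $q^-$ be the sets of numbers in its positive and negative literals. These sets have at most $|q|$ elements, all smaller than $q$. Being a $T$--derivation is a polynomial--time property which does not involve $\alpha$.

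A derivation $q$ \textit{agrees} with a set $P$ if $q^+\subseteq P$ and $q^-\cap P=\emptyset$. A \textit{$T$--proof} is a $T$--derivation that agrees with $\alpha$. This notion is $\Delta^b_1(\alpha)$, and $\Box_T\varphi$ says that $\varphi$ has a $T$--proof. For a finite extension $T$ of $\B$ in the language without $\alpha$, no literals are allowed, and $\Box_T$ is the ordinary provability predicate.

A \textit{realization} maps propositional variables to sentences and reads $\Box$ as $\Box_T$. The \textit{provability logic} $\PL(T)$ is the set of modal formulas all of whose realizations are theorems of $T$. It is a $\Pi^0_2$ set.

We need four standard facts. The first three are provable in $\B(\alpha)$, or in $\B$ when $\alpha$ is absent. As usual, $\dot x$ stands for the numeral of $x$.
\begin{itemize}
\item[(F1)] If $\delta$ is $\Sigma^b_1(\alpha)$, then $\delta(x)\to\Box_T\delta(\dot x)$. The proof is the induction on $\delta$ from \cite[Chapter 7]{buss}, with the literals covering the new atomic case. Hence L\"ob's derivability conditions hold, and $\PL(T)$ is a normal modal logic containing $\GL$.

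\item[(F2)] If $\delta$ is bounded and $2^{2^x}$ exists, then $\delta(x)\to\Box_T\delta(\dot x)$. This follows from (F1), since the quantifiers of $\delta$ can then be sharply bounded. Both facts also hold for several variables.

\item[(F3)] If $n$ is a length, then $\Box_T(\tow(\dot n)\text{ exists})$. In particular, $\Box_T(\dot x\text{ is a length})$ for every $x$. This is Solovay's shortening of cuts (see \cite{pudlak98} and \cite[Chapter V]{hp}). One takes $J_0(x)$ to be $x=x$, and $J_{n+1}(x)$ to say that $2^x$ exists and $J_n$ is closed under adding $2^x$, written with a single occurrence of $J_n$. Fixed proof schemata show that each $J_n$ is inductive and that $J_{n+1}(x)$ implies $J_n(2^x)$. The required proof is assembled from these in time polynomial in $n$.

\item[(F4)] (Parikh \cite{parikh}.) Suppose that $\B(\alpha)$, possibly with further bounded axioms, proves $\forall\vec x\,\exists u\,\delta$, where $\delta$ is bounded. Then it proves the same with $|u|$ bounded by a polynomial in the lengths of $\vec x$. The same holds for $\B$. In the proof--theoretic argument \cite[Chapter 4]{buss}, the only step that is not elementary is cut elimination. For a given proof $q$, this step is available in $\mathsf S^1_2+\Exp$ when a tower of height polynomial in $|q|$ exists (see \cite[Chapter V]{hp}).
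\end{itemize}

\section{A provability principle outside $\GL$}

Let $\Con(y)$ say that $\B$ has no proof of $\bot$ of length at most $y$, and let $\Con$ be $\forall y\,\Con(y)$. These formulas do not contain $\alpha$. We define $T_0=\B(\alpha)+\theta$, where
\[
\theta:\qquad \forall u\,\forall y\le|u|\,\bigl(\alpha(y)\to\neg\Con(y)\bigr).
\]
The quantifier in $\neg\Con(y)$ can be bounded by $2u$, so $\theta$ is a true bounded axiom. Reading $\alpha$ as $\emptyset$ shows that $T_0$ is conservative over $\B$. Also, $T_0$ proves each literal $\neg\alpha(\bar n)$. Therefore, for $T\supseteq T_0$, the sentence $\Box_T\varphi$ is true iff $T\vdash\varphi$, and $T$ proves all true bounded sentences. In this section $\Box$ is $\Box_{T_0}$.

The idea is as follows. An element of $\alpha$ which is not a length does not violate $\theta$, but it is provably a length. So inserting such an element into $\alpha$ creates a short proof of $\Box\bot$, and creates no proof of $\bot$. The first two lemmas make this precise. The third one uses repeated insertions to make proofs shorter and shorter.

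\begin{lemma}\label{lem:finite}
$\B$ proves: if $y$ is not a length and $\Box_\B\Con(\dot y)$, then $\neg\Con$.
\end{lemma}
\begin{proof}
By diagonalization, let $\gamma(m)$ say that $\gamma(\dot m)$ has no $\B$--proof of length at most $m$. If there is such a proof $q$, then $\Box_\B\neg\gamma(\dot m)$ by (F1), so there is a $\B$--proof of $\bot$. By (F4), its length can be bounded by a polynomial in $|q|$ and $|m|$. Hence for some constant $c$,
\[
\B\vdash\forall m\,\bigl(\Con((m+2)^c)\to\gamma(m)\bigr).
\]
Now reason in $\B$, with $y$ as in the statement. Choose $m$ with $(m+2)^c\le y<(m+3)^c$. Then $m$ is not a length. From a proof of $\Con(\bar y)$ we get a proof $q$ of $\gamma(\bar m)$, and necessarily $|q|\le m$. So $\neg\gamma(m)$, and therefore $\neg\Con$.
\end{proof}

\begin{lemma}\label{lem:basic}
$T_0$ proves $\exists x\,\alpha(x)\to\Box^2\bot$ and $\Box\bot\leftrightarrow\neg\Con$.
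\end{lemma}
\begin{proof}
Reason in $T_0$. Clearly $\neg\Con$ implies $\Box\bot$. If $\alpha(x)$, then $\Box\alpha(\dot x)$ and $\Box(\dot x\text{ is a length})$. By $\theta$ we get $\Box\neg\Con$, and so $\Box^2\bot$.

It remains to refute the assumption that $\Con$ holds and $q$ is a proof of $\bot$. By $\theta$, no element of $q^+$ is a length. Replace each $\alpha(t)$ in $q$ by $\bigvee_{n\in q^+}t=\bar n$. Induction axioms become induction axioms of $\B$. The literals become true Boolean combinations of equations between numerals, whose proofs can be found in polynomial time. Thus $\B$ refutes the translation of $\theta$.

If $q^+$ is empty, this translation is logically valid, contrary to $\Con$. Otherwise it follows from $\neg\Con(\bar y)$, where $y=\min q^+$. Then $\Box_\B\Con(\dot y)$, contrary to Lemma \ref{lem:finite}.
\end{proof}

\begin{lemma}\label{lem:descent}
Let the sentences $\sigma_0,\sigma_1$ be box disjunctions, and let $\pi$ be a $T_0$--derivation of $D\to(\sigma_0\leftrightarrow\neg\sigma_1)$ with $\pi^+=\emptyset$. Then for some $i\in\{0,1\}$ there is a $T_0$--derivation of $D\to\sigma_i$ which uses only the literals of $\pi$.

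Moreover, there is a constant $\kappa$ such that $\mathsf S^1_2$ proves this for all $\pi$ for which $\tow(|\pi|^\kappa)$ exists.
\end{lemma}
\begin{proof}
A \textit{witness of colour $i$} is a $T_0$--derivation $w$, with $w^+\cap w^-=\emptyset$, of a sentence $\varphi$ such that $\Box\varphi$ is a disjunct of $\sigma_i$. So $\sigma_i$ says that some witness of colour $i$ agrees with $\alpha$. Let $U=\B+\Con$.

\medskip\noindent\textit{Step 1: polynomial bounds.}
Let $L(y)$ be the bounded formula saying that $y>\bar\pi$ and $y$ is the least element of $\alpha$. Reason in $\B(\alpha)+\Con$, and assume that $L(y)$ holds and $y$ is not a length. Then $\theta$ and the literals of $\pi$ hold. By Lemma \ref{lem:basic} we have $D$, so exactly one of $\sigma_0,\sigma_1$ holds. Thus $\B(\alpha)+\Con$ proves that $L(y)$ implies both of the following:
\begin{itemize}
\item there is $u$ such that $y\le|u|$ or $u$ is a witness agreeing with $\alpha$;
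\item if $w_0,w_1$ are witnesses of colours $0,1$ agreeing with $\alpha$, then there is $u$ such that $y\le|u|$.
\end{itemize}
By (F4), $|u|$ can be bounded by a polynomial in $|y|$ in the first statement, and by a polynomial in $|y|,|w_0|,|w_1|$ in the second. For large $y$, a polynomial in $|y|$ is smaller than $y$. For such $y$, the first statement gives a witness of length polynomial in $|y|$, and the second bounds $y$ by a power of $\max(|w_0|,|w_1|)$.

Now substitute membership in a coded finite set for $\alpha$. We obtain a number $c\ge2$ such that $U$ proves the following for every non--empty coded set $P$ whose least element $y$ satisfies $|y|>c$:
\begin{itemize}
\item[(a)] some witness of length at most $|y|^c$ agrees with $P$;
\item[(b)] if $c|m|<|y|$, then there are no witnesses of colours $0$ and $1$ which both have length at most $m$ and both agree with $P$.
\end{itemize}

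\noindent\textit{Step 2: the choice of $i$.}
Take $k\ge1$ so large that $(ck+1)^c<2^k$ and $\B$ proves
\begin{equation}\label{eq:k}
|m|>k\ \to\ (c|m|+1)^{c^2}<m .
\end{equation}
Put $n=ck+1$ and $r=n^c$, so that $r<2^k$. Call a witness $w$ of length $m$ \textit{good} if every $y\in w^+$ satisfies $|y|>r$ and $|y|>c|m|$. We will find $i$ such that
\begin{equation}\label{eq:good}
U\vdash\text{there is no good witness of colour }1-i .
\end{equation}
By (a), $U$ proves that for each $x$ of length $n$ some witness $v_x$ of length at most $r$ agrees with $\{x\}$. If this bounded sentence is false, then $U$ is inconsistent and (\ref{eq:good}) is trivial. Otherwise fix such witnesses $v_x$. There are $2^{n-1}$ numbers of length $n$. So there are a colour $i$ and a set $X$ of $2^{n-2}$ such numbers for which every $v_x$ with $x\in X$ has colour $i$. The theory $U$ verifies this finite table.

\medskip\noindent\textit{Step 3: the descent.}
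To prove (\ref{eq:good}), reason in $U$ and suppose that there is a good witness of colour $1-i$. By $\Sigma^b_1$ length minimization there is one of least length. Call it $w$, and let $m=|w|$.

First assume $|m|\le k$. Then $w^-$ has fewer than $2^k\le2^{n-2}$ elements, so there is $x\in X\setminus w^-$. Put $P=w^+\cup\{x\}$. The elements of $w^+$ have length greater than $r\ge n$. Hence $x=\min P$, and no element of $w^+$ belongs to $v_x^-$. So both $w$ and $v_x$ agree with $P$. They have opposite colours and length at most $2^k-1$, while $c\,|2^k-1|=ck<|x|$. This contradicts (b).

Now assume $|m|>k$, and put $\ell=(c|m|+1)^c$. Then $\ell>r$, $\ell>c|m|$, and $\ell^c<m$ by (\ref{eq:k}). The $m+1$ numbers $2^{\ell-1}+j$, for $j\le m$, exist and have length $\ell$. Choose one of them, $x$, outside $w^-$. Put $P=w^+\cup\{x\}$ and $y=\min P$. Then $w$ agrees with $P$, and
\[
r<|y|\le\ell,\qquad c|m|<|y| .
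\]
By (a), some witness $v$ with $|v|\le\ell^c<m$ agrees with $P$. By (b), it has colour $1-i$. It is good because $v^+\subseteq P$. This contradicts the minimality of $m$, and (\ref{eq:good}) is proved.

\medskip\noindent\textit{Step 4: the conclusion.}
Reason in $T_0+D$. By Lemma \ref{lem:basic} we have $\Con$, so $\alpha$ contains no lengths. If $m$ is a length, then so is every $y$ with $|y|\le r$ or $|y|\le c|m|$. Hence every witness agreeing with $\alpha$ is good, and (\ref{eq:good}) gives $\neg\sigma_{1-i}$. Together with $\pi$, this yields the required derivation of $D\to\sigma_i$.

\medskip\noindent\textit{Step 5: formalization.}
The argument above is a transformation of derivations. The two proofs to which (F4) is applied are obtained from $\pi$ in polynomial time, by the deduction theorem. After cut elimination, everything is elementary in the cut--free proofs. Namely, we extract the polynomials, compute $c,k,n,r$ with proofs of the inequalities used, and find and verify the table of Step 2 by exhaustive search. We then insert these data into the fixed arguments of Steps 3 and 4. So, for some $\kappa_0$, the theory $\mathsf S^1_2+\Exp$ proves the first assertion of the lemma whenever $\tow(|\pi|^{\kappa_0})$ exists.

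Consider a model of $\mathsf S^1_2$ in which $\tow(|\pi|^{\kappa_0}+j)$ exists for all standard $j$. These numbers generate an initial segment satisfying $\mathsf S^1_2+\Exp$, and this segment contains the required derivation. By compactness, a single $j$ suffices. Choose $\kappa$ with $|\pi|^\kappa\ge|\pi|^{\kappa_0}+j$ for all derivations $\pi$.
\end{proof}

In particular, every instance of $\Cs$, and hence of $\Cs_0$, is true for $\Box_{T_0}$.

\begin{theorem}\label{thm:Y}
The formula $\Ys(p)$ belongs to $\PL(T_0)$.
\end{theorem}
\begin{proof}
Fix a sentence $\varphi$ and reason in $T_0$. If $\alpha$ is not empty, then $\Box^2\bot$ by Lemma \ref{lem:basic}, and this implies the consequent of $\Ys(\varphi)$. Otherwise the antecedent gives a proof $\pi$ of $D\to(\Box\varphi\leftrightarrow\neg\Box\neg\varphi)$ with $\pi^+=\emptyset$. By (F1) it is provable that $\pi$ is such a proof, and by (F3) it is provable that $\tow(|\pi|^\kappa)$ exists. Lemma \ref{lem:descent}, applied under the box, gives
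\[
\Box\bigl(\Box(D\to\Box\varphi)\vee\Box(D\to\Box\neg\varphi)\bigr).
\]
Since $\Box\bot$ implies both $\Box\varphi$ and $\Box\neg\varphi$, we may replace $D$ by $\Box^2\bot$.
\end{proof}

\begin{corollary}
The logic $\PL(T_0)$ is not valid on any finite tree containing a copy of $Y$. In particular, it properly extends $\GL$.
\end{corollary}
\begin{proof}
In such a tree choose nodes $u\succeq3$ and $v\succeq4$ of height $1$. Let $p$ hold exactly at the successors of $u$. Distinct nodes of height $1$ have no common successor, so $\Box^2\bot\to\Box p\vee\Box\neg p$ holds everywhere. But $v$ refutes $\Box^2\bot\to\Box p$ and $u$ refutes $\Box^2\bot\to\Box\neg p$. Both are successors of the node $2$, so $\Ys(p)$ fails at the node $1$.
\end{proof}

\section{A $\Pi^0_2$--complete provability logic}

Since the instances of $\Cs_0$ are true, we may add any of them as axioms. We will see that, under the hypothesis $D_n$, finitely many instances do not yield the rest. This lets us encode a $\Pi^0_2$ condition in each formula $D_n\to\Cs_0(p)$. First we check that new axioms of a suitable form do not change the meaning of $\Cs$.

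\begin{lemma}\label{lem:guard}
Let $S$ be $\B$ or $T_0$, and let $T=S+(\Box_S^2\bot\vee\chi)$ for some sentence $\chi$. Then $S$ proves
\[
\Box_T\bot\leftrightarrow\Box_S\bot,\qquad \Box_T^2\bot\leftrightarrow\Box_S^2\bot,\qquad \Box_S^2\bot\to\forall\varphi\,(\Box_T\varphi\leftrightarrow\Box_S\varphi).
\]
Each instance of $\Cs$ or $\Cs_0$ for $\Box_T$ is equivalent in $S$ to the corresponding instance for $\Box_S$.
\end{lemma}
\begin{proof}
Provably in $S$, $\Box_S\varphi$ implies $\Box_T\varphi$, which implies $\Box_S(\Box_S^2\bot\to\varphi)$. So $\Box_T\bot$ implies $\Box_S\neg\Box_S\bot$, and hence $\Box_S\bot$. Next, $\Box_T^2\bot$ implies $\Box_S(\Box_S^2\bot\to\Box_S\bot)$, and hence $\Box_S^2\bot$ by L\"ob's theorem. The converses are clear. The third formula holds because $\Box_S^2\bot$ implies $\Box_S\Box_S^2\bot$.

Each outermost box in $\Cs$ or $\Cs_0$ is applied to a formula equivalent to one of the form $\Box^2\bot\to\varphi$. On such formulas $\Box_T$ and $\Box_S$ agree, by the first sentence of this proof. Under the hypothesis $\Box^2\bot$, the inner boxes agree as well.
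\end{proof}

For the rest of this section, $S$ is $\B$ or $T_0$, and we assume that all instances of $\Cs_0$ for $\Box_S$ are true. For $S=T_0$ this holds by Lemma \ref{lem:descent}.

Fix a polynomial--time relation $Q$ such that $I=\{d:\forall m\,\exists s\,Q(d,m,s)\}$ is $\Pi^0_2$--complete. By simultaneous diagonalization choose a sentence $\chi$ and a formula $\psi(d,m)$ such that, with
\[
T=S+(\Box_S^2\bot\vee\chi)\qquad\text{and}\qquad\Box=\Box_T,
\]
the theory $S$ proves
\begin{align*}
\psi(d,m)\ &\leftrightarrow\ \exists s\,\bigl(Q(d,m,s)\wedge\text{no $z<s$ is a $T$--proof of }D_{d+2}\to\psi(\dot d,\dot m)\bigr),\\
\chi\ &\leftrightarrow\ \Exp\wedge\forall d\,\forall\varphi\,\bigl(D_{d+2}\wedge\forall m\le\varphi\ \psi(d,m)\to\Cs_0(\varphi)\bigr).
\end{align*}
The first line is Shepherdson's fixed point \cite{shep}, and the part after $\exists s$ is bounded. In the second line $\varphi$ ranges over sentences. The quantification makes sense because $D_{d+2}$ and $\Cs_0(\varphi)$ are Boolean combinations of assertions that certain sentences, computed elementarily from $d$ and $\varphi$, are provable. With $\Exp$, bounded induction shows that $\Box^n\bot$ implies $\Box^{n'}\bot$ for all $n\le n'$. So $S+\Exp$ proves that at most one $d$ satisfies $D_{d+2}$. By Lemma \ref{lem:guard}, $T+D_{d+2}$ proves $\chi$ for each $d$.

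\begin{lemma}\label{lem:repr}
The axioms of $T$ are true, and each $T+D_{d+2}$ is consistent. Moreover, $T+D_{d+2}\vdash\psi(\bar d,\bar m)$ iff $\exists s\,Q(d,m,s)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:guard} all instances of $\Cs_0$ for $\Box_T$ are true, so $\chi$ is true. If $T\vdash\neg D_{d+2}$, then $T\vdash\Box^{d+2}\bot$ by L\"ob's theorem. This is impossible for a true theory.

Suppose $Q(d,m,s)$. Either some $z<s$ is a proof of $D_{d+2}\to\psi(\bar d,\bar m)$, or $T$ verifies that $s$ witnesses $\psi(\bar d,\bar m)$. In both cases $T+D_{d+2}\vdash\psi(\bar d,\bar m)$.

Suppose that there is no $s$ with $Q(d,m,s)$, but $z$ is a proof of $D_{d+2}\to\psi(\bar d,\bar m)$. Then $T$ refutes $\psi(\bar d,\bar m)$ by checking all $s\le z$. So $T\vdash\neg D_{d+2}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:short}
Let $K$ be a model of $T+\Exp+\neg\Box^2\bot$. Let $\beta(x)$ be a bounded formula which, provably in $T$, has at most one solution. Suppose that $a\in K$ satisfies $\beta(a)$ and $\forall z\,(z\le\tow(a))$. Then some instance of $\Cs_0$ fails in $K$.
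\end{lemma}
\begin{proof}
We use a Rosser sentence with a bounded search. Choose $\rho$ such that $T$ proves
\[
\rho\ \leftrightarrow\ \exists x\,\exists z\,\bigl(\beta(x)\wedge z\le\tow(x)\wedge\delta(z)\bigr).
\]
Here the bounded formula $\delta(z)$ says that $z$ is a proof of $\Box^2\bot\to\Box\neg\rho$ and no $z'\le z$ is a proof of $\Box^2\bot\to\Box\rho$.

In $T$, assume that $\beta(x)$ holds and $\tow(x+2)$ exists, and let $t=\tow(x)$. By (F2), the facts $\beta(x)$ and $t=\tow(x)$ are provable. So is whichever of $\exists z\le t\,\delta(z)$ and its negation holds. Hence $\Box\rho\vee\Box\neg\rho$. In $K$ we have $\Box\beta(\dot a)$ by (F2), and $\Box(\tow(\dot a+2)\text{ exists})$ by (F3). Therefore $K\models\Box(\Box\rho\vee\Box\neg\rho)$, and the antecedent of $\Cs_0(\rho)$ holds in $K$.

Suppose that the consequent holds too. In $K$, let $z$ be the least proof of either $\Box^2\bot\to\Box\rho$ or $\Box^2\bot\to\Box\neg\rho$. If it proves the second sentence, then $a$ and $z$ witness $\rho$, so $\Box\rho$ by (F2). If it proves the first one, then by (F2) it is provable that $\delta$ has no solution, so $\Box\neg\rho$. In both cases we get $\Box(\Box^2\bot\to\Box\bot)$. L\"ob's theorem gives $\Box^2\bot$, a contradiction.
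\end{proof}

\begin{lemma}\label{lem:reduction}
For every $d$, we have $d\in I$ iff $D_{d+2}\to\Cs_0(p)$ belongs to $\PL(T)$.
\end{lemma}
\begin{proof}
If $d\in I$, then $T+D_{d+2}$ proves $\chi$ and all $\psi(\bar d,\bar m)$, by Lemma \ref{lem:repr}. So it proves every $\Cs_0(\varphi)$.

Let $d\notin I$. By Lemma \ref{lem:repr} there are a number $m$ and a model $M$ of $T+D_{d+2}+\neg\psi(\bar d,\bar m)$. It satisfies $\chi$, and in particular $\Exp$. The sentence $D_{d+2}$ and the sentences $\Cs_0(\varphi)$ with $\varphi<m$ are Boolean combinations of finitely many sentences $\Box\xi$. Let $\Box\xi_1,\dots,\Box\xi_k$ be those among them that hold in $M$. Let $\beta(x)$ say that $x$ is the least number such that each $\xi_j$ has a proof $\le x$, and let $a$ be its solution in $M$. One of the $\xi_j$ is $\Box^{d+2}\bot$, which is not a theorem of $T$. So $a$ is nonstandard.

Let $K$ be the initial segment of $M$ generated by $a,2^a,2^{2^a},\dots$. Since $S$ can be axiomatized by bounded axioms, $K\models S+\Exp$. Each of our finitely many sentences $\Box\xi$ has the same truth value in $K$ and in $M$. In particular, $K\models D_{d+2}$.

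We check that $K\models\chi$. Only our fixed $d$ needs to be considered. Suppose that $\varphi\in K$ and $K\models\forall m'\le\varphi\ \psi(d,m')$. As $\psi$ is $\Sigma_1$, the same holds in $M$. Hence $\varphi<m$, and $\Cs_0(\varphi)$ holds in $M$. So it holds in $K$.

Thus $K\models T$. Also $K\models\beta(a)$, and every $z\in K$ satisfies $z\le\tow(|a|+j)$ for some standard $j$, whence $z\le\tow(a)$. By Lemma \ref{lem:short}, some realization of $D_{d+2}\to\Cs_0(p)$ fails in $K$.
\end{proof}

\begin{theorem}\label{thm:pi2}
There is a true finite extension of $\B(\alpha)$ whose provability logic is $\Pi^0_2$--complete. The same holds for the one--variable fragment of this logic.
\end{theorem}
\begin{proof}
Take $S=T_0$. The set $\PL(T)$ is $\Pi^0_2$, and Lemma \ref{lem:reduction} reduces $I$ to its one--variable fragment.
\end{proof}

Taking $S=\B$ instead, we obtain a statement in which no oracle occurs.

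\begin{corollary}\label{cor:plain}
For the ordinary provability predicates, at least one of the following holds:
\begin{enumerate}
\item for some sentence $\varphi$, the theory $\B+\Box_\B^2\bot$ proves $\Box_\B\varphi\vee\Box_\B\neg\varphi$ but neither disjunct;
\item some true finite extension of $\B$, in the same language, has a $\Pi^0_2$--complete provability logic.
\end{enumerate}
\end{corollary}

\section{Arithmetical completeness of $\GLC$}

Let $\GLC$ be the least normal modal logic containing $\GL$ and all formulas $\Cs(\sigma_0,\sigma_1)$. It is a proper extension of $\GL$, since $\Cs_0(p)$ is refutable at the node $2$ of $Y$. We will show that it is the provability logic of the true theory
\[
T_1=T_0+\bigl(\Box_{T_0}^2\bot\vee\forall n\,(\tow(n)\text{ exists})\bigr).
\]
In this section $\Box$ is $\Box_{T_1}$.

A \textit{frame} is a finite strict partial order $(W,\prec)$ with a least node $0$. We write $v\up$ for $\{u:v\prec u\}$. A node is \textit{high} if its height is at least $2$. For a high node $w$ put
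\[
\mathcal V(w)=\{v\up\ :\ w\prec v\text{ and $v$ has height }1\}.
\]
We regard $\mathcal V(w)$ as a graph in which two sets are adjacent if one contains the other. A frame is \textit{connected} if $0$ is high and all the graphs $\mathcal V(w)$ are connected.

Let $A$ be a modal formula. For a set $V$ of truth assignments to its variables, let $[V]$ be a Boolean formula true exactly under the assignments in $V$. For a non--empty family $\mathcal F$ of such sets, let $\sigma_{\mathcal F}=\bigvee_{V\in\mathcal F}\Box[V]$. Let $\Gamma_A$ be the conjunction of the finitely many formulas $\Cs(\sigma_{\mathcal F},\sigma_{\mathcal G})$.

\begin{lemma}\label{lem:frames}
If $\GL\nvdash\Gamma_A\wedge\Box\Gamma_A\to A$, then $A$ fails at a node other than $0$ in a model on a connected frame.
\end{lemma}
\begin{proof}
Take a finite tree model in which $\Gamma_A$ holds everywhere and $A$ fails at the root. Identify the leaves that carry the same assignment. This preserves forcing, and we may now treat leaves as assignments.

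Suppose that some $\mathcal V(w)$ splits into non--empty parts $\mathcal F,\mathcal G$ with no edge between them. A node $v\succ w$ of height $1$ forces $\sigma_{\mathcal F}$ iff $v\up$ is contained in a member of $\mathcal F$, that is, iff $v\up\in\mathcal F$. The same holds for $\mathcal G$. So $\Cs(\sigma_{\mathcal F},\sigma_{\mathcal G})$ fails at $w$, a contradiction.

Finally, add a chain of two nodes below the root. The graph of a new high node is either that of the old root or a single point.
\end{proof}

Fix a connected frame, and an enumeration of its nodes. We define sentences $\lambda_v$, for $v\in W$, by simultaneous diagonalization. The definition has three ingredients.

The first is a process with finitely many states. At stage $t$ it has a node $h(t)$ and a set of leaves $V(t)$. It starts \textit{at rest}, with $h(0)=0$ and a fixed $V(0)\in\mathcal V(0)$. Once $h(t)$ is not high, nothing changes any more. If the process is at rest at stage $t$ and $w=h(t)$ is high, it looks for a node $v\succ w$ such that $\neg\lambda_v$ has a proof $\le\tow(t)$. If there is none, the state at stage $t+1$ is the same. Otherwise it takes the first such $v$ and makes a \textit{trip} to $v$. During the trip $h$ keeps the value $w$, while $V$ follows a fixed path in $\mathcal V(w)$, one edge per stage. The path starts at $V(t)$ and ends
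\begin{itemize}
\item in $\mathcal V(v)$, if $v$ is high;
\item at $v\up$, if $v$ has height $1$;
\item at $V(t)$ itself, if $v$ is a leaf.
\end{itemize}
At the next stage $h$ becomes $v$, the set $V$ is unchanged, and the process is again at rest.

The state at stage $t$ is computed from $\tow(t)$ in polynomial time with the oracle $\alpha$. So whenever $\tow(t)$ exists, the state is defined, and its value is provable by (F1). By length induction, $T_1$ proves the following for all stages at which the state is defined.
\begin{itemize}
\item[(P1)] $h(t)\preceq h(t+1)$, and one of $V(t),V(t+1)$ contains the other.
\item[(P2)] Let $t\le s$. If $h(t)$ is high, then $V(s)\in\mathcal V(h(t))$. If $h(t)$ has height $1$, then $V(s)=h(t)\up$.
\item[(P3)] If $h(t)=v\ne0$, then $\Box\neg\lambda_v$.
\end{itemize}

The second ingredient is a stage $\tau$, defined when $\Box^2\bot$ holds. It is the least $t$ such that $\Box\bot$ has a proof of length at most $\tow(t+1)$, and it exists by length minimization. If $\tau>0$, then a shortest proof of $\Box\bot$ is longer than $\tow(\tau)$. So $\tow(\tau+1)$ exists. Writing $t^-$ for $\max(t-1,0)$, we have in $T_1$
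\begin{equation}\label{eq:tau}
\tau=t\ \to\ \Box(\tau=\dot t\vee\tau=\dot t^{\,-}).
\end{equation}
Indeed, (F1) applied to a shortest proof gives $\Box(\tau\le\dot t)$. For $t\ge2$, the numbers of length at most $\tow(t-1)$ are below $|\tow(t+1)|$. So the fact that none of them proves $\Box\bot$ is sharply bounded, and (F1) gives $\Box(\tau\ge\dot t-1)$.

The third ingredient is the number $e$, defined as the largest element of $\alpha$ if there is one, and as $0$ otherwise.

Now $\lambda_v$ says that $v$ is the \textit{label}, which is defined by cases.
\begin{enumerate}
\item If $\Box\bot$, the label is $h(\tau)$ if this is a leaf. Otherwise list the elements of $V(\tau)$ in order as $u_0,\dots,u_{k-1}$. The label is then $u_i$, where $i\equiv e\pmod k$.
\item If $D$, let $Z$ be the set of leaves $u$ with $\Diamond\lambda_u$. The label is the first node $v\succeq h(\tau^-)$ of height $1$ with $v\up=Z$. If there is no such node, the label is some fixed node of height $1$.
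\item If $\neg\Box^2\bot$, the label is the eventual value of $h$. It exists because in this case $\tow$ is total, by Lemma \ref{lem:guard} and the last axiom of $T_1$.
\end{enumerate}
So $T_1$ proves that exactly one $\lambda_v$ holds. We proceed to verify that these sentences behave like Solovay's.

\begin{lemma}\label{lem:flex}
For all $i<k$, the theory $T_1$ proves: if $\Box^2\bot$ and $\Diamond(\tau=\dot s)$, then $\Diamond(\tau=\dot s\wedge e\equiv i\pmod k)$.
\end{lemma}
\begin{proof}
Reason in $T_1$. Let $q$ be a proof of $\Box\bot$, and suppose that the conclusion fails. By Lemma \ref{lem:guard}, there is a $T_0$--proof $\pi$ of $\neg(\tau=\bar s\wedge e\equiv i\pmod k)$. Let $z$ be a new variable, and let $H(z)$ be the formula
\[
z>\overline{\pi+2q}\ \wedge\ z\equiv i\pmod k\ \wedge\ \neg\Con(z).
\]
Replace each $\alpha(t)$ in $\pi$ by $(t<z\wedge\alpha(t))\vee t=z$. Induction axioms remain induction axioms, with the parameter $z$. Given $H(z)$, the translations of $\theta$ and of the literals of $\pi$ follow from the originals. So it is provable that $H(z)$ implies the translation of $\neg(\tau=\bar s\wedge e\equiv i\pmod k)$.

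Provably, if $H(z)$, then the modified oracle has largest element $z$, and it coincides with $\alpha$ on all numbers of length at most $|q|$. Since $q$ is provably a proof of $\Box\bot$, the modification does not change $\tau$. Thus $\Box\forall z\,(H(z)\to\neg\,\tau=\dot s)$. By Lemmas \ref{lem:basic} and \ref{lem:guard}, $\Box^2\bot$ gives $\Box\neg\Con$, and so $\Box\exists z\,H(z)$. Hence $\Box\neg(\tau=\dot s)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:one}
$T_1$ proves: if $D$, then the label $v$ satisfies $v\succeq h(\tau^-)$ and $v\up=Z$.
\end{lemma}
\begin{proof}
Reason in $T_1+D$, and let $t=\tau$. Since $\Box\Box\bot$, the label is provably given by case 1. Call $s\in\{t^-,t\}$ \textit{possible} if $\Diamond(\tau=\dot s)$. By (\ref{eq:tau}) and $\neg\Box\bot$, some $s$ is possible.

If $h(s)$ is a leaf $u$, then $\Box(\tau=\dot s\to\lambda_u)$, so $s$ is not possible by (P3). In particular $h(t^-)$ is not a leaf, since otherwise $h(t)$ would be one too.

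For a possible $s$, Lemma \ref{lem:flex} shows that $\Diamond(\tau=\dot s\wedge\lambda_u)$ holds exactly for $u\in V(s)$. Hence $Z$ is the union of the sets $V(s)$ over the possible $s$. By (P1), $Z$ is $V(t^-)$ or $V(t)$. By (P2), there is a node $v\succeq h(t^-)$ of height $1$ with $v\up=Z$.
\end{proof}

\begin{lemma}\label{lem:solovay}
$T_1$ proves $\lambda_w\to\Diamond\lambda_u$ whenever $w\prec u$, and $\lambda_w\to\Box\bigvee_{u\succ w}\lambda_u$ whenever $w\ne0$.
\end{lemma}
\begin{proof}
Reason in $T_1$ and let $w$ be the label. If $\Box\bot$, then $w$ is a leaf and both claims are trivial. If $D$, then the label is provably a leaf, and both claims follow from Lemma \ref{lem:one}.

Assume $\neg\Box^2\bot$, and let $h$ have the value $w$ from stage $t$ on. Since $\Box\bot$ has no proof, (F2) gives
\begin{equation}\label{eq:late}
\Box\bigl(h(\dot t)=w\wedge(\Box^2\bot\to\tau>\dot t)\bigr).
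\end{equation}
If $w\ne0$, we also have $\Box\neg\lambda_w$ by (P3).

We first show that $w$ is high. If $w$ is a leaf, (\ref{eq:late}) gives $\Box(\Box\bot\to\lambda_w)$. Then $\Box\neg\Box\bot$, and so $\Box\bot$. If $w$ has height $1$, (\ref{eq:late}) and Lemma \ref{lem:one} give $\Box(D\to\lambda_w)$. Then $\Box\neg D$, and so $\Box^2\bot$ by L\"ob's theorem. Both conclusions contradict our assumption.

Suppose that $\neg\lambda_u$ has a proof for some $u\succ w$. Then the process is on a trip at some stage after $t$. Every trip ends after boundedly many stages and changes $h$, which is impossible. This proves the first claim.

For the second claim we argue under the box, using (\ref{eq:late}). In case 1 the label is $h(\tau)$ or an element of $V(\tau)\in\mathcal V(w)$. In case 2 it is $\succeq h(\tau^-)$ by Lemma \ref{lem:one}, and $\tau^-\ge t$. In case 3 it is the eventual value of $h$. So the label is provably $\succeq w$. If $w\ne0$, it is also provably different from $w$.
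\end{proof}

\begin{theorem}\label{thm:glc}
$\PL(T_1)=\GLC$, and this logic is decidable.
\end{theorem}
\begin{proof}
For soundness it suffices, by Lemma \ref{lem:guard}, to prove in $T_1$ every instance of $\Cs$ for $\Box_{T_0}$. If $\Box_{T_0}^2\bot$, then $\neg D$ is provable and the instance is trivial. Otherwise $\alpha$ is empty by Lemma \ref{lem:basic}, and $\tow$ is total. So Lemma \ref{lem:descent} applies. Hence $\GLC\subseteq\PL(T_1)$.

Now suppose $\GL\nvdash\Gamma_A\wedge\Box\Gamma_A\to A$. Take the model from Lemma \ref{lem:frames}, with $A$ false at $v\ne0$, and the sentences $\lambda_w$ for its frame. Realize each variable $p$ by $p^*=\bigvee_{w\Vdash p}\lambda_w$. By Lemma \ref{lem:solovay} and induction on a subformula $F$ of $A$, for every $w\ne0$ the theory $T_1$ proves $\lambda_w\to F^*$ if $w\Vdash F$, and $\lambda_w\to\neg F^*$ otherwise. In particular, $T_1\vdash\lambda_v\to\neg A^*$.

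In the standard model case 3 applies. If the label there were some $w\ne0$, then by (P3) the true theory $T_1$ would refute the true sentence $\lambda_w$. So $\lambda_0$ is true, and by Lemma \ref{lem:solovay} so is $\Diamond\lambda_v$. Hence $T_1\nvdash A^*$.

Thus $A\in\PL(T_1)$ implies $\GL\vdash\Gamma_A\wedge\Box\Gamma_A\to A$, which implies $A\in\GLC$. By soundness the three conditions are equivalent, and the middle one is decidable.
\end{proof}

The provability logics of $\mathsf S^1_2$ and $\mathrm I\Delta_0+\Omega_1$ themselves remain unknown. By Theorem \ref{thm:Y}, a proof that they equal $\GL$ must use some property that is lost when an oracle and one true bounded axiom are added. A concrete test is the first alternative of Corollary \ref{cor:plain}, whose analogue for $T_0$ is false. We also do not know whether $\PL(T_0)$ is decidable, or whether the theory in Theorem \ref{thm:pi2} can be chosen to have only bounded axioms.

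\end{document}
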